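\documentclass[a4paper,11pt]{article}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\E}{\mathop{\mathbf{E}}}

\title{A Short Proof of the Small-depth Multilinear Formula Lower Bound
for Iterated Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chillara, Limaye and Srinivasan (SICOMP 2019) proved that, for all
$\Delta\leq\log d$, multilinear formulas of product-depth $\Delta$ need size
$2^{\Omega(\Delta d^{1/\Delta})}$ to multiply $d$ matrices of dimension
$2\times 2$. We give a short and self-contained proof of this theorem, over every
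field and for the whole range of depths.

The proof uses a single complexity measure. We keep a random set of variables
alive, take the largest normalized rank that can be reached by fixing the other
variables, and average over the set. This measure is subadditive and
submultiplicative, so it can be bounded by a direct induction on the formula. No
normal form, product decomposition or concentration inequality is needed.
\end{abstract}

\section{Introduction}

Iterated Matrix Multiplication is the standard test case for comparing algebraic
formulas with algebraic branching programs. We consider its smallest non-trivial
version, the polynomial $\IMM_d$ that comes from multiplying $d$ generic
$2\times 2$ matrices. Cutting the product into $d^{1/\Delta}$ blocks and recursing
gives a formula of product-depth $\Delta$ and size $2^{O(\Delta d^{1/\Delta})}$
for any $\Delta\leq\log d$. This formula is \emph{multilinear}, meaning that every
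gate computes a multilinear polynomial. Chillara, Limaye and Srinivasan showed that
among multilinear formulas it is optimal, up to the constant in the exponent.

\begin{theorem}[\cite{CLS}]
\label{thm:intro}
Over any field and for all $1\leq\Delta\leq\log d$, every multilinear formula of
product-depth $\Delta$ for $\IMM_d$ has size $2^{\Omega(\Delta d^{1/\Delta})}$.
\end{theorem}

They deduced that Brent's depth reduction~\cite{Brent} is tight for multilinear
formulas. Together with an upper bound from~\cite{GKKS}, their theorem also
separates multilinear from general formulas of small depth in characteristic zero.
Our contribution is a simpler proof of Theorem~\ref{thm:intro}. It is contained in
Section~\ref{sec:proof} and relies only on elementary properties of matrix rank and
the AM--GM inequality.

\subparagraph*{Related Work.}
The only earlier proof of Theorem~\ref{thm:intro} that we know is the one
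in~\cite{CLS}. It first converts the formula to a layered, syntactically
multilinear one~\cite{RY}. It then uses a lemma from~\cite{RSY} and an induction on
depth to write the formula as a sum of terms of two kinds. Finally, it restricts the
variables along a random path in the graph of $\IMM_d$, shows by three Chernoff
bounds that terms of either kind are likely to lose rank, and takes a union bound.

Several of our ingredients come from this line of work. The partial derivative
matrix goes back to Nisan~\cite{Nisan}, and its use against multilinear formulas to
Raz~\cite{Raz}. Nisan and Wigderson~\cite{NW} proved a $2^{\Omega(d^{1/\Delta})}$
bound in the more restricted set-multilinear model. The ideas of normalizing the
rank, replacing a random set of matrices by the identity, and gaining from each
factor of odd size are theirs. Normalized (``relative'') rank is also the basis of
the inductive arguments in~\cite{CELS,LST}. From~\cite{CLS} we take the substitution
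under which $\IMM_d$ has full rank, which we need for just one fixed path. We also
take from there the use of the low rank of linear factors, and the optimization over
fan-ins that produces the exponent $\Delta d^{1/\Delta}$.

Later results with exponents of this shape concern other models. Tavenas, Limaye and
Srinivasan~\cite{TLS} proved a $(\log n)^{\Omega(\Delta n^{1/\Delta})}$ bound for
set-multilinear formulas multiplying $n$ matrices of dimension $n\times n$.
D\"orfler and Rogovskyy~\cite{DR} recently proved that monotone formulas multiplying
$d$ matrices of dimension $k\times k$ need $d\cdot k^{\Delta(d^{1/\Delta}-1)}$
leaves. Neither result applies to arbitrary multilinear formulas.

\subparagraph*{Proof Overview.}
We depart from~\cite{CLS} in two ways.

First, we keep track of only one variable per matrix, its top-left entry. For
\emph{every} set $A$ of these $d$ variables, the remaining variables can be fixed
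and $A$ can be split in two so that $\IMM_d$ has full rank. The randomness can
therefore be just a uniformly random subset $A$, and no random path is needed.

Second, we do not apply this particular restriction to the formula. At each gate we
take the \emph{maximum} rank over all ways of fixing the other variables and
splitting $A$, and only then average over $A$. At a product gate, the maximum for a
factor depends only on the part of $A$ that belongs to that factor. These parts are
independent, so the averages multiply.

It remains to count. A factor that owns at least one tracked variable receives an
odd number of live variables with probability $1/2$, and this costs a constant factor
in the measure. At a product of $\ell$ such factors, we pay this cost for $\ell-1$ of
them and recurse on the largest. The bottom products need no recursion, because the
measure of a linear polynomial is exponentially small in the number of variables it
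owns.

\section{Preliminaries}

\subsection{Basic setup}

Throughout, $\F$ is any field and logarithms are to base $2$. For $i\in[d]$, let
$M^{(i)}=(x^{(i)}_{u,v})_{u,v\in[2]}$ be a matrix of variables, and let $X$ be the
set of all $4d$ variables. As in~\cite{CLS}, we put
\[
\IMM_d=\begin{pmatrix}1&0\end{pmatrix}M^{(1)}\cdots M^{(d)}
\begin{pmatrix}1\\1\end{pmatrix}.
\]
We write $D=\{x^{(1)}_{1,1},\ldots,x^{(d)}_{1,1}\}$ for the set of top-left entries.

Let $Y$ and $Z$ be disjoint sets of variables and let $g\in\F[Y\cup Z]$ be
multilinear. The \emph{partial derivative matrix} $M_{(Y,Z)}(g)$ has a row for each
multilinear monomial $p$ in $Y$ and a column for each multilinear monomial $q$ in
$Z$. Its $(p,q)$ entry is the coefficient of $pq$ in $g$. This is a
$2^{|Y|}\times2^{|Z|}$ matrix, and it depends linearly on $g$.

\subsection{Multilinear formulas and circuits}

The input gates of a circuit are labelled by variables or field elements. Sum gates
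compute linear combinations of their children, product gates compute products, and
fan-in is unbounded. A formula is a circuit whose graph is a tree, and its input
gates are called \emph{leaves}. The \emph{size} is the number of gates, input gates
included. The \emph{product-depth} is the largest number of product gates on any
path. In particular, a circuit of product-depth $0$ computes a polynomial of degree
at most $1$.

A circuit or formula is \emph{multilinear} if all its gates compute multilinear
polynomials. We do not assume syntactic multilinearity or any layering.

\section{Lower bounds for multilinear formulas and circuits computing $\IMM_d$}

We prove Theorem~\ref{thm:intro} in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $d,\Delta\geq1$ be integers. If a multilinear formula with $s$ leaves and
product-depth at most $\Delta$ computes $\IMM_d$, then
\[
s\geq \tfrac12\cdot 2^{\Delta(d^{1/\Delta}-1)/30}.
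\]
\end{theorem}

When $\Delta\leq\log d$ we have $d^{1/\Delta}\geq2$, and hence
$s\geq\frac12\cdot2^{\Delta d^{1/\Delta}/60}$. This is Theorem~\ref{thm:intro}. The
same proof also recovers the circuit lower bound of~\cite{CLS}.

\begin{corollary}
\label{cor:circuits}
Let $d,\Delta\geq1$ be integers. Every multilinear circuit of product-depth at most
$\Delta$ for $\IMM_d$ has size at least $\frac12\cdot2^{(d^{1/\Delta}-1)/30}$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection*{Step 1 -- The measure and the hard polynomial}

\begin{definition}
Let $f\in\F[X]$ be multilinear. For $A\subseteq X$, let $r_A(f)$ be the maximum of
$\rank\, M_{(Y,Z)}(f|_\rho)$ over all assignments $\rho:X\setminus A\to\F$ and all
partitions $A=Y\sqcup Z$. For $S\subseteq X$, define
\[
\mu_S(f)=\E_{A\subseteq S}\left[\frac{r_A(f)}{2^{|A|/2}}\right],
\]
where $A$ is a uniformly random subset of $S$.
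\end{definition}

Note that $f$ may involve variables outside $S$, and need not involve all the
variables in $S$. Parts of partitions are allowed to be empty. We fix the constant
$\gamma=2^{-1/30}$.

\begin{lemma}
\label{lem:measure}
Let $S\subseteq X$, and let $f,f_1,\ldots,f_k\in\F[X]$ be multilinear.
\begin{enumerate}
\item If $f$ is a linear combination of $f_1,\ldots,f_k$, then
$\mu_S(f)\leq\sum_i\mu_S(f_i)$.
\item If $f=f_1\cdots f_k$, then $\mu_S(f)\leq\prod_i\mu_{S_i}(f_i)$ for some
partition $S=S_1\sqcup\cdots\sqcup S_k$.
\item We have $\mu_S(f)\leq1$, and $\mu_S(f)\leq\gamma^6$ if $S\neq\emptyset$.
\item If $f$ has degree at most $1$, then $\mu_S(f)\leq\gamma^{|S|}$.
\item $\mu_D(\IMM_d)\geq1/2$.
\end{enumerate}
\end{lemma}

We prove the lemma in Section~\ref{sec:measure}, after deriving the theorem from it.

\subsection*{Step 2 -- Induction on the product-depth}

Let $t_\Delta(n)=\Delta(n^{1/\Delta}-1)$, which is increasing in $n$.

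\begin{lemma}
\label{lem:induction}
Let $\Delta\geq1$, and let $f$ be computed by a multilinear formula with at most $s$
leaves and product-depth at most $\Delta$. Then
$\mu_S(f)\leq s\cdot\gamma^{t_\Delta(n)}$ for every $S\subseteq X$ of size $n\geq1$.
\end{lemma}

\begin{proof}
We use induction on $\Delta$. Expanding the sum gates at the top writes $f$ as a
linear combination of disjoint subformulas, each of which is a leaf or is rooted at a
product gate. Their numbers of leaves add up to at most $s$, so by item~1 of
Lemma~\ref{lem:measure} it suffices to prove the bound for one such subformula.

We may thus assume that $f=f_1\cdots f_k$, where each $f_i$ has a multilinear formula
with at most $s$ leaves and product-depth at most $\Delta-1$. (For a leaf, take
$k=1$.) Let $S_1,\ldots,S_k$ be the partition given by item~2.

If $\Delta=1$, then every $f_i$ has degree at most $1$, and item~4 gives
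\[
\mu_S(f)\leq\prod_i\gamma^{|S_i|}=\gamma^{n}\leq\gamma^{t_1(n)}.
\]

If $\Delta\geq2$, let $\ell$ be the number of non-empty parts. The largest part, say
$S_1$, has at least $n/\ell$ elements. Applying the induction hypothesis to $f_1$ and
item~3 to the other factors, we get
\[
\mu_S(f)\leq s\cdot\gamma^{t_{\Delta-1}(n/\ell)}\cdot\gamma^{\ell-1}.
\]
The AM--GM inequality, applied to $\ell$ and $\Delta-1$ copies of
$(n/\ell)^{1/(\Delta-1)}$, gives
\[
(\Delta-1)(n/\ell)^{1/(\Delta-1)}+\ell\geq\Delta n^{1/\Delta}.
\]
Subtracting $\Delta$ from both sides yields
$t_{\Delta-1}(n/\ell)+\ell-1\geq t_\Delta(n)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By item~5 of Lemma~\ref{lem:measure} and Lemma~\ref{lem:induction} with $S=D$,
\[
\tfrac12\leq\mu_D(\IMM_d)\leq s\cdot2^{-\Delta(d^{1/\Delta}-1)/30}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuits}]
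The output of a circuit of size $s$ is a linear combination of at most $s$ of its
product gates and input gates. So each level of the induction above now costs a
factor of $s$ at the top sum, while the argument for products is unchanged. This
gives $\mu_S(f)\leq s^\Delta\gamma^{t_\Delta(n)}$. Hence
$s^\Delta\geq\frac12\cdot2^{t_\Delta(d)/30}$, and we take $\Delta$th roots.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:measure}}
\label{sec:measure}

\paragraph*{Part 1: Sums.}
Fix $A$, and choose $\rho,Y,Z$ attaining $r_A(f)$. Subadditivity of rank gives
$r_A(f)\leq\sum_i\rank\,M_{(Y,Z)}(f_i|_\rho)\leq\sum_i r_A(f_i)$. Now divide by
$2^{|A|/2}$ and average over $A$. \qed

\paragraph*{Part 2: Products.}
The claim is trivial if $f=0$. Otherwise $\sum_i\deg_x f_i=\deg_x f\leq1$ for each
variable $x$, so $x$ occurs in at most one factor. Put $x\in S$ into $S_i$ if it
occurs in $f_i$, and into $S_1$ if it occurs in no factor.

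Fix $A\subseteq S$, let $A_i=A\cap S_i$, and choose $\rho,Y,Z$ attaining $r_A(f)$.
Each $f_i|_\rho$ lies in $\F[A_i]$. Hence $M_{(Y,Z)}(f|_\rho)$ is the Kronecker
product of the matrices $M_{(Y\cap A_i,\,Z\cap A_i)}(f_i|_\rho)$. The $i$th of these
has rank at most $r_{A_i}(f_i)$, because extending $\rho$ by zeros to all of
$X\setminus A_i$ does not change $f_i|_\rho$. Therefore
\[
\frac{r_A(f)}{2^{|A|/2}}\leq\prod_{i=1}^k\frac{r_{A_i}(f_i)}{2^{|A_i|/2}}.
\]
When $A$ is a uniform subset of $S$, the sets $A_i$ are independent uniform subsets
of the $S_i$. So the expectation of the right-hand side is
$\prod_i\mu_{S_i}(f_i)$. \qed

\paragraph*{Part 3: Arbitrary polynomials.}
One of $Y$ and $Z$ has at most $\lfloor|A|/2\rfloor$ elements, so
$r_A(f)\leq2^{\lfloor|A|/2\rfloor}$. Thus $r_A(f)/2^{|A|/2}$ is always at most $1$,
and it is at most $2^{-1/2}$ when $|A|$ is odd. If $S\neq\emptyset$, then $|A|$ is odd
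with probability $1/2$, and so
\[
\mu_S(f)\leq\frac{1+2^{-1/2}}{2}<0.86<2^{-1/5}=\gamma^6.
\]
This proves Part~3. \qed

\paragraph*{Part 4: Linear polynomials.}
By Part~3 we may assume $S\neq\emptyset$. Every $f|_\rho$ is a polynomial in $Y$ plus
a polynomial in $Z$, so the non-zero entries of its matrix lie in one column and one
row. Hence $r_A(f)\leq2$, and
\[
\mu_S(f)\leq2\E_{A\subseteq S}\left[2^{-|A|/2}\right]
=2\left(\frac{1+2^{-1/2}}{2}\right)^{|S|}\leq2\gamma^{6|S|}.
\]
Part~3 also gives $\mu_S(f)^5\leq\gamma^{30}=1/2$. Multiplying the two bounds, we get
$\mu_S(f)^6\leq\gamma^{6|S|}$. \qed

\paragraph*{Part 5: $\IMM_d$ has large measure.}
Fix any $A\subseteq D$ and let $m=\lfloor|A|/2\rfloor$. Name the elements of $A$,
from left to right in the matrix product, $y_1,z_1,y_2,z_2,\ldots$, and let $Y$ and
$Z$ consist of the $y_j$ and the $z_j$ respectively. Choose $\rho$ so that the
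matrices containing $y_j$ and $z_j$ become
\[
P_j=\begin{pmatrix}y_j&1\\0&0\end{pmatrix}
\qquad\text{and}\qquad
Q_j=\begin{pmatrix}z_j&0\\1&0\end{pmatrix},
\]
and all other matrices become the identity. Since
$\begin{pmatrix}1&0\end{pmatrix}P_jQ_j=(1+y_jz_j)\begin{pmatrix}1&0\end{pmatrix}$,
we have
\[
\IMM_d|_\rho=\prod_{j=1}^m(1+y_jz_j),
\]
with an extra factor $1+y_{m+1}$ if $|A|$ is odd. In both cases, for
$T,T'\subseteq[m]$, the coefficient of $\prod_{j\in T}y_j\prod_{j\in T'}z_j$ is $1$ if
$T=T'$ and $0$ otherwise. So $M_{(Y,Z)}(\IMM_d|_\rho)$ contains a $2^m\times2^m$
identity matrix, and $r_A(\IMM_d)\geq2^m\geq\frac12\cdot2^{|A|/2}$ for every
$A\subseteq D$.\footnote{If $\IMM_d$ is instead defined as the $(1,1)$ entry of the
product, the extra factor becomes $y_{m+1}$ and the rank is the same. The trace, and
the versions with larger matrices, reduce to this case by setting variables to $0$.
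So Theorem~\ref{thm:main} holds for all of these variants.} \qed

\end{document}
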